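\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Escaping boundary points of univalent Baker domains]{Escaping boundary points of univalent Baker domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30D05, 37F10}

\begin{abstract}
Let $U$ be a univalent Baker domain of a transcendental entire function. Rippon and Stallard showed that, outside a set of logarithmic capacity zero, the angular limits of a Riemann map onto $U$ are escaping points. We give a short and elementary proof of their theorem, based on the fact that the plane carries a complete metric of finite area.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$, $n\ge 0$. The largest open set in which these iterates form a normal family is the {\it Fatou set} $F(f)$, and its components are the {\it Fatou components} of~$f$. The {\it escaping set}, whose general study began with Eremenko~\cite{E89}, is
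\[
I(f)=\{z\in\C: f^n(z)\to\infty \text{ as } n\to\infty\}.
\]
We refer to \cite{B93} and \cite{BR25} for background on these sets.

A Fatou component $U\subset I(f)$ is a {\it Baker domain} if $f^p(U)\subset U$ for some $p\ge1$. The least such $p$ is its {\it period}, and $U$ is called {\it univalent} if $f^p$ is one-one in~$U$. Baker domains of entire functions are simply connected (see \cite{R08}), and many univalent examples are described by Bara\'nski and Fagella~\cite{BF01}.

The boundary points of a Baker domain need not all escape. Rippon and Stallard proved in \cite{RS11} that almost all of them do so, in the sense of harmonic measure, if the moduli along some orbit in the domain increase at least geometrically. In \cite[Theorem~1.1]{RS18} they obtained the following result, which involves no growth condition.

\begin{theorem}\label{main}
Suppose that $U$ is a univalent Baker domain of a transcendental entire function~$f$, and that $\phi$ maps the unit disc $\D$ conformally onto~$U$. Then there is a set $E\subset\partial\D$ of logarithmic capacity zero such that, at every $\zeta\in\partial\D\setminus E$, the map $\phi$ has an angular limit $\phi(\zeta)\in\partial U\cap I(f)$.

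In particular, the harmonic measure of $\partial U\setminus I(f)$ with respect to $U$ is zero.
\end{theorem}

The proof in \cite{RS18} rests on a Pfluger-type estimate for capacity \cite[Theorem~9.24]{P92}. This is combined with Beurling's theorem on angular limits, Bagemihl's ambiguous point theorem, Koebe's theorem and a subadditivity inequality for capacity, and there are separate arguments for hyperbolic and parabolic Baker domains. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem~A]{BFJK19} extended the statement about harmonic measure to hyperbolic and simply parabolic Baker domains of finite degree, again using the Pfluger-type estimate and Bagemihl's theorem. We know of no other approach to Theorem~\ref{main} in the literature.

The proof given here needs none of these tools. We keep two ideas from \cite{RS18}: the map $f^p$ is conjugate in $U$ to a M\"obius transformation, and the successive images of a suitable piece of $U$ have finite total area. The difference is that we measure area in a {\it complete} metric on~$\C$, and treat all the iterates at once by taking the supremum of the pulled-back metrics. This supremum still has finite area, so a typical point of $\partial\D$ can be reached along a segment of finite length. The corresponding boundary orbit then stays at a bounded distance from an interior orbit and, by completeness, escapes with it.

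Section~2 contains two classical facts, with their proofs. The argument just described is given in Section~3, and Theorem~\ref{main} is deduced in Section~4.

\section{Background material}

The {\it energy} of a finite positive Borel measure $\mu$ on $\partial\D$ is
\[
\mathcal E(\mu)=\iint\log\frac{4}{|s-t|}\,d\mu(s)\,d\mu(t).
\]
A Borel set $E\subset\partial\D$ has (logarithmic) {\it capacity zero} if and only if $\mu(E)=0$ for every such $\mu$ of finite energy; see \cite[Sections~3.2 and~5.1]{Ra95}. We use nothing else about capacity. It is clear from this description that single points have capacity zero, and that this property is preserved by countable unions. Also, a set of capacity zero has length zero, since arc length has finite energy.

The first result is the classical fact that the Riesz potential of a square integrable function is finite outside a set of capacity zero; see Deny~\cite{D50} and, for the connection with integrals along curves, Fuglede~\cite{F57}. We write $dA$ for Euclidean area measure.

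\begin{theorem}\label{potential}
Let $\rho:\D\to[0,\infty]$ be a Borel function with $\int_\D\rho^2\,dA<\infty$. Then
\[
P(\zeta)=\int_\D\frac{\rho(w)}{|w-\zeta|}\,dA(w)
\]
is finite for all $\zeta\in\partial\D$ outside a set of capacity zero.
\end{theorem}

\begin{proof}
Let $s,t\in\partial\D$, with $\delta=|s-t|>0$. If $|w-s|\le|w-t|$, then $|w-s|+\delta\le3|w-t|$. By symmetry, and using polar coordinates centred at~$s$,
\[
\int_\D\frac{dA(w)}{|w-s||w-t|}\le 2\cdot2\pi\int_0^2\frac{3\,dr}{r+\delta}\le12\pi\log\frac4\delta.
\]
Hence, by Tonelli's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\left(\int P\,d\mu\right)^2
&\le\int_\D\rho^2\,dA\;\int_\D\left(\int\frac{d\mu(s)}{|w-s|}\right)^2dA(w)\\
&\le12\pi\,\mathcal E(\mu)\int_\D\rho^2\,dA.
\end{align*}
So the Borel set $\{\zeta:P(\zeta)=\infty\}$ is null for every $\mu$ of finite energy.
\end{proof}

The second result is an easy case of Lindel\"of's theorem, for which we recall the usual normal families proof. Here and below, a {\it conformal map} is a one-one analytic function, and $\phi(\zeta)$ denotes the angular limit of $\phi$ at $\zeta\in\partial\D$.

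\begin{theorem}\label{lindelof}
If a conformal map $\phi:\D\to\C$ tends to $a\in\C$ along a line segment in $\D$ ending at $\zeta\in\partial\D$, then $\phi(\zeta)$ exists and equals~$a$.
\end{theorem}

\begin{proof}
On any compact subset of the half-plane $\{v:\operatorname{Re}v>0\}$, the functions $v\mapsto\phi(\zeta(1-rv))$ are defined for all small $r>0$. They omit two fixed finite values, and as $r\to0$ they tend to $a$ at each point of a ray. By Montel's theorem and the identity theorem, they tend to $a$ locally uniformly in the half-plane, which is the assertion.
\end{proof}

\section{A result on sequences of conformal maps}

We deduce Theorem~\ref{main} from the following result, in which no iteration is involved. Its proof is a length--area argument of the kind used for a single function by Beurling~\cite{Be40} and Tsuji~\cite{T50}.

\begin{theorem}\label{sequence}
Let $\phi_n:\D\to\C$, $n\ge0$, be conformal maps such that $\phi_n(w)\to\infty$ as $n\to\infty$, for each $w\in\D$. Let $D$ be an open disc for which the sets $\phi_n(D\cap\D)$ are pairwise disjoint. Then, for all $\zeta\in D\cap\partial\D$ outside a set of capacity zero, every $\phi_n$ has a finite angular limit at~$\zeta$, and
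\[
\phi_n(\zeta)\to\infty\quad\text{as }n\to\infty.
\]
\end{theorem}

\begin{proof}
We use a standard example of an unbounded function with finite Dirichlet integral, together with the modulus of its gradient:
\[
u(z)=\log\log(2+|z|)\quad\text{and}\quad\sigma(z)=\frac{1}{(2+|z|)\log(2+|z|)}.
\]
Thus $\int_\C\sigma^2\,dA\le2\pi/\log2$ and, for any two points $a,b$ on a smooth curve~$\gamma$,
\begin{equation}\label{complete}
|u(a)-u(b)|\le\int_\gamma\sigma(z)\,|dz|.
\end{equation}

Put $S=D\cap\D$ and define
\[
\rho(w)=\sup_{n\ge0}\,\sigma(\phi_n(w))\,|\phi_n'(w)|,\quad\text{for }w\in S,
\]
with $\rho=0$ elsewhere in~$\C$. Since the maps $\phi_n$ are one-one and the sets $\phi_n(S)$ are disjoint,
\[
\int_\D\rho^2\,dA\le\sum_{n=0}^\infty\int_S\sigma(\phi_n)^2|\phi_n'|^2\,dA
=\sum_{n=0}^\infty\int_{\phi_n(S)}\sigma^2\,dA\le\int_\C\sigma^2\,dA<\infty.
\]
So, by Theorem~\ref{potential}, all $\zeta\in D\cap\partial\D$ outside a set of capacity zero satisfy
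\[
\int_0^{2\pi}\!\!\int_0^\infty\rho(\zeta+re^{i\theta})\,dr\,d\theta
=\int_\D\frac{\rho(w)}{|w-\zeta|}\,dA(w)<\infty.
\]
Fix such a point~$\zeta$. The inner integral on the left is finite for almost every~$\theta$, and hence for some direction pointing into~$\D$. Thus there is a line segment $L=[w_0,\zeta)\subset S$ for which $M=\int_L\rho(w)\,|dw|$ is finite. By the definition of~$\rho$,
\begin{equation}\label{length}
\int_{\phi_n(L)}\sigma(z)\,|dz|\le M,\quad\text{for }n\ge0.
\end{equation}

By \eqref{complete} and \eqref{length}, each curve $\phi_n(L)$ is bounded. So $\sigma$ has a positive lower bound on this curve, which therefore has finite Euclidean length. Hence $\phi_n$ has a finite limit along~$L$, and this is the angular limit $\phi_n(\zeta)$, by Theorem~\ref{lindelof}. Finally, \eqref{complete} and \eqref{length} give
\[
u(\phi_n(\zeta))\ge u(\phi_n(w_0))-M\to\infty\quad\text{as }n\to\infty,
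\]
so $\phi_n(\zeta)\to\infty$.
\end{proof}

{\it Remark}\; Let $\phi$ map $\D$ conformally onto an escaping wandering domain of~$f$ in which all the iterates are one-one. Theorem~\ref{sequence}, with $\phi_n=f^n\circ\phi$ and $D\supset\overline\D$, shows that $\phi(\zeta)\in I(f)$ outside a set of capacity zero. This answers a special case of a question of Bishop; see \cite[Section~1]{MRW25}. We claim no priority for this consequence, since \cite{EMR26} cites a 2026 manuscript by Mart\'i-Pete, Rempe and Waterman, entitled {\it Maverick capacity}, which we have not seen.

\section{Proof of Theorem~\ref{main}}

Let $p$ be the period of $U$ and put $h=f^p$. Then $U$ is a Fatou component of~$h$, since $F(h)=F(f)$. As in \cite{RS18}, we start from the fact that $h(U)=U$. Indeed, when an entire function maps a Fatou component into a Fatou component, the image omits at most one point of the latter \cite{BR95}. Here no point can be omitted, because $h(U)$ is simply connected.

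Therefore
\[
g=\phi^{-1}\circ h\circ\phi
\]
is a M\"obius transformation of $\D$ onto itself, and it fixes no point of $\D$ because $U\subset I(f)$. So $g$ is conjugate on the Riemann sphere to $v\mapsto\lambda v$, with $\lambda>1$, or to $v\mapsto v+1$. For such a map, every point that is not fixed has a neighbourhood whose forward images are pairwise disjoint. Hence we can cover all but at most two points of $\partial\D$ by countably many open discs~$D$, for each of which the sets $g^n(D)$, $n\ge0$, are pairwise disjoint.

For each of these discs, the conformal maps
\[
\phi_n=\phi\circ g^n=h^n\circ\phi,\quad n\ge0,
\]
satisfy the hypotheses of Theorem~\ref{sequence}: the first formula shows that the sets $\phi_n(D\cap\D)$ are disjoint, and the second that $\phi_n\to\infty$ in~$\D$. Let $E\subset\partial\D$ consist of the fixed points of~$g$ together with the countably many exceptional sets given by that theorem. Then $E$ has capacity zero. For $\zeta\in\partial\D\setminus E$, the angular limit $z=\phi(\zeta)=\phi_0(\zeta)$ exists and is finite and, by the continuity of $h^n$ at~$z$,
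\[
f^{pn}(z)=h^n(z)=\phi_n(\zeta)\to\infty\quad\text{as }n\to\infty.
\]
It follows that $z\in I(f)$. Otherwise, some compact set $K$ would contain $f^m(z)$ for infinitely many~$m$, and then the compact set $\bigcup_{j=0}^{p-1}f^j(K)$ would contain $f^{pn}(z)$ for infinitely many~$n$. Also $z\in\partial U$, because $\phi$ is a homeomorphism of $\D$ onto~$U$. This proves the first statement.

The second statement follows because $E$ has length zero, and harmonic measure in $U$ at $\phi(0)$ is the image of normalised arc length under $\zeta\mapsto\phi(\zeta)$; see \cite[page~206]{GM05}. \qed

\end{document}
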